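\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{parag}[theorem]{}
\newtheorem{bigremark}[theorem]{Remark}

\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\haut}{ht}
\DeclareMathOperator{\lnd}{LND}
\DeclareMathOperator{\ML}{ML}
\DeclareMathOperator{\FML}{FML}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\Rat}{\mathbb{Q}}
\newcommand{\Comp}{\mathbb{C}}
\newcommand{\Ascr}{\mathscr{A}}
\newcommand{\Kscr}{\mathscr{K}}

\begin{document}

\title[Euclidean division and locally nilpotent derivations]{Euclidean division and chains of kernels\\ of locally nilpotent derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Locally nilpotent derivation, rational variety, polynomial ring, Euclidean division.}
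\subjclass[2020]{Primary: 14R10. Secondary: 13N15, 14R20, 14M20}

\begin{abstract}
We give short elementary proofs of Daigle's theorem on chains of intersections of kernels of locally nilpotent derivations and of his rationality criterion for affine domains. The first is obtained under weaker hypotheses.
\end{abstract}

\maketitle

\section*{Introduction}

All rings below are commutative and unital. Let $B$ be an integral domain of characteristic zero. A derivation $D$ of $B$ is \textit{locally nilpotent} when every element of $B$ is killed by a power of $D$, and these derivations form the set $\lnd(B)$. Following Daigle \cite{Dai18a}, we attach to each $\Delta\subseteq\lnd(B)$ the ring and the field
$$
A_\Delta=\bigcap_{D\in\Delta}\ker D\subseteq B
\qquad\text{and}\qquad
K_\Delta=\bigcap_{D\in\Delta}\Frac(\ker D)\subseteq\Frac B ,
$$
with $A_\varnothing=B$ and $K_\varnothing=\Frac B$. Ordered by inclusion, the $A_\Delta$ form a poset $\Ascr(B)$ and the $K_\Delta$ form a poset $\Kscr(B)$. Their least elements are the Makar-Limanov invariant $\ML(B)$ and its field version $\FML(B)$.

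\medskip
Suppose for a moment that $B$ is affine over an algebraically closed field $\bk$. The condition $\FML(B)=\bk$ forces $B$ to be unirational (\cite[Prop.\ 5.1]{AFK}, \cite[Thm 4]{Pop14}), but does not force it to be rational \cite{Pop13}. Daigle found a condition that does. He showed that, for $B$ normal and under a side condition, each step of transcendence degree one in a chain of $\Ascr(B)$ is generically a polynomial extension \cite[Thm 4.8]{Dai18a}. He deduced that if $\Ascr(B)$ has a chain of length $n=\dim B$, then $B$ is rational and embeds in a polynomial ring in $n$ variables \cite[Thm 4.11]{Dai18a}. Both results are stated there over any field of characteristic zero. We reprove them in that generality as Thms \ref{chain} and \ref{height}.

The original proofs rest on the main theorem of a second article \cite{Dai18b}, by which an affine domain with trivial FML-invariant embeds in a polynomial ring after extension of scalars. That theorem relies in turn on a constructibility theorem and on Popov's work on infinite dimensional transformation groups \cite{Pop14}. It is combined in \cite{Dai18a} with Zaks' theorem \cite{Zak71}, the preservation of normality under base field extension, the triviality of separable forms of the affine line, and the theorems of Seidenberg and Vasconcelos.

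None of these results enters our proofs. Given one step $R\subset A$ of a chain, we choose a single locally nilpotent derivation that vanishes on $R$ and not on $A$. Its exponential places $A$ inside $L[t]$, where $L=\Frac B$. Section \ref{division} shows that a normal subalgebra of $L[t]$ of transcendence degree one over a subfield of $L$ is closed under Euclidean division, and is therefore a polynomial ring. The two theorems follow in Section \ref{applications}. Since we never have to arrange for an FML-invariant to be trivial, the description of chains holds without the side condition, and also without finite generation. The derivations need not commute or preserve the rings of the chain; for the chains defined by commuting derivations, see \cite[Sec.\ 4]{CDR26}.

The closest precedent for this approach is Freudenburg's \cite[Thm 3.1 and Cor.\ 3.1]{Fre14}, the corollary going back to Makar-Limanov. There, over an algebraically closed field, one derivation is used to embed a subring of transcendence degree one in a polynomial ring in one variable. We claim no novelty for the statement of Lemma \ref{key}. Its case $K=L$ is due to Cohn \cite[Prop.\ 2.1]{Coh64}, closely related results are in \cite{Zak71}, \cite{Eak72} and \cite[Sec.\ 2]{AHE72}, and the general case can be deduced from \cite{Fre14} by base change and descent. We prove it directly by averaging over conjugates, the familiar device by which a normal domain containing $\Rat$ is split off from a finite extension. The embedding in Thm \ref{height} is an orbit map for a product of additive groups, as in \cite{AFK} and \cite{Pop14}. Its injectivity comes from a triangular matrix of the kind used in \cite{Dai18a} to bound the LND-rank.

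\subsection*{Notations}
We keep the notations of \cite{Dai18a}. The symbol $\subset$ is reserved for proper inclusions. A polynomial ring in $n$ variables over a field $K$ is written $K^{[n]}$, and its field of fractions $K^{(n)}$. For domains $R\subseteq A$, the localization of $A$ at $R\setminus\{0\}$ is $A_R$, and $\trdeg(A:R)$ is the transcendence degree of $\Frac A$ over $\Frac R$. We write $R\in\Ascr_1^*(A)$ to say that $R$ is algebraically closed in $A$ and $A_R=(\Frac R)^{[1]}$. A chain $X_0\subset\cdots\subset X_n$ has length $n$, and the height $\haut$ of a poset is the supremum of the lengths of its chains. A domain is \textit{normal} if it is integrally closed in its field of fractions, and an algebra over a field is \textit{affine} if it is finitely generated. We put $\deg 0=-\infty$.

\section{Preliminaries}

The two paragraphs of this section contain standard material, with proofs.

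\begin{parag}\label{basic}
Let $B$ be a domain of characteristic zero, $L=\Frac B$ and $D\in\lnd(B)$. The extension of $D$ to $L$ is again denoted $D$, but $\ker D$ always means the kernel in $B$.
\begin{enumerate}
\item[(i)] By the Leibniz rule,
$$
e^{tD}:B\to L[t],\qquad b\mapsto\sum_{j\ge0}\frac{D^jb}{j!}\,t^j
$$
is a ring homomorphism. It is injective, since $e^{tD}(b)$ has constant term $b$, and $e^{tD}(b)$ is constant exactly when $Db=0$. Units are mapped to units, so $D$ vanishes on every subfield of $B$.

\item[(ii)] We have $\Frac(\ker D)=\{x\in L\mid Dx=0\}$. Indeed, let $Dx=0$ and write $x=a/b$ with $a,b\in B$. Then $D^ja=xD^jb$ for all $j$. For the largest $j$ with $D^jb\ne0$, this expresses $x$ as a quotient of two elements of $\ker D$. The other inclusion is obvious.

\item[(iii)] If $x\in L$ is algebraic over $\Frac(\ker D)$, with minimal polynomial $P$, then $P'(x)Dx=0$ and so $Dx=0$. Hence, for every $\Delta\subseteq\lnd(B)$, the field $K_\Delta$ is algebraically closed in $L$. By (ii) we have $A_\Delta=B\cap K_\Delta$, so $A_\Delta$ is algebraically closed in $B$. In particular, every proper inclusion in $\Ascr(B)$ or in $\Kscr(B)$ has positive transcendence degree.
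\end{enumerate}
\end{parag}

\begin{parag}\label{poles}
Let $L$ be a field and $g\in L(t)\setminus L$. The integral closure of $L[g]$ in $L(t)$ is the intersection of the valuation rings of $L(t)$ containing $L[g]$ \cite[Cor.\ 5.22]{AM69}. It therefore consists of the rational functions whose poles on $\mathbb P^1_L$ are all poles of $g$. So if $u\in L[t]$ has degree $m\ge1$, then $L[t]$ is integral over $L[u]$, and for $r\in L[t]$ we have
\begin{equation}\label{small}
\deg r<m\iff u\,(r/u)^m\text{ is integral over }L[1/u].
\end{equation}
Indeed, the finite poles of $r^m/u^{m-1}$ are poles of $1/u$, while $1/u$ has no pole at infinity. The right-hand side thus says that $r^m/u^{m-1}$ has no pole at infinity, i.e., that $m\deg r\le m(m-1)$.
\end{parag}

\section{Euclidean division in subrings of $L[t]$}\label{division}

Equivalence \eqref{small} lets us describe Euclidean division by equations of integral dependence. Such equations survive conjugation and specialization, and this gives the following.

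\begin{lemma}\label{key}
Let $K\subseteq L$ be fields of characteristic zero and let $C$ be a normal $K$-subalgebra of $L[t]$ such that $\trdeg(C:K)=1$ and $C\nsubseteq L$.
\begin{enumerate}
\item[(a)] Given $a\in C$ and $u\in C\setminus L$, there exists $q\in C$ with $\deg(a-qu)<\deg u$.
\item[(b)] $K'=C\cap L$ is a field algebraic over $K$, and $C={K'}^{[1]}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $m=\deg u$, let $F=\Frac C$, and let $\Omega$ be an algebraic closure of $L(t)$. For a subfield $E$ of $L$, let $Q(E)$ be the set of $q\in\Omega$ such that
\begin{equation}\label{Q}
\begin{gathered}
q\text{ is integral over }E[u],\\
u\,(a/u-q)^m\text{ is integral over }E[1/u].
\end{gathered}
\end{equation}
If $\omega\in\Omega$ is an $m$-th root of $u$, the second condition means that $\omega\,(a/u-q)$ is integral over $E[1/u]$. So $Q(E)$ is closed under taking arithmetic means.

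It is enough to find an element $q$ of $F\cap Q(K)$. The first condition then gives $q\in C$, by normality, and the second gives $\deg(a-qu)<m$, by \eqref{small}.

\smallskip
\textit{Division.} Let $q_1$ be the Euclidean quotient of $a$ by $u$ in $L[t]$. Then $q_1\in Q(L)$ by \ref{poles}. Choose a transcendence basis $Y$ of $L/K$. Since $L$ is algebraic over $K(Y)$, transitivity of integral dependence gives $q_1\in Q(K(Y))$.

\smallskip
\textit{Averaging.} The subfield $F(Y)$ of $L(t)$ contains $a$, $u$ and $K(Y)$. So $q_1$ is algebraic over $F(Y)$, and all its conjugates over $F(Y)$ belong to $Q(K(Y))$. Their arithmetic mean $q_2$ belongs to $F(Y)\cap Q(K(Y))$.

\smallskip
\textit{Specialization.} As $u$ is transcendental over $L$, the set $Y$ is algebraically independent over $K(u)$, hence over the algebraic extension $F$ of $K(u)$. We may thus treat the elements of $Y$ as indeterminates over $F$. Write down two monic equations expressing \eqref{Q} for $q=q_2$ and $E=K(Y)$. Besides $a$ and $u^{\pm1}$, they involve only $q_2\in F(Y)$ and finitely many elements of $K(Y)$. Substitute for the indeterminates rational numbers at which none of the denominators of these rational functions vanishes. Then $a$ and $u$ are unchanged, $q_2$ becomes an element $q$ of $F$, and the two equations become monic equations over $K[u]$ and $K[1/u]$. Hence $q\in F\cap Q(K)$.

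\smallskip
(b) Choose $u\in C\setminus L$ of least degree. Since $u$ is transcendental over $L$ and $\trdeg(C:K)=1$, the domain $K'$ is algebraic over $K$, so it is a field. By (a) and the choice of $u$, each $a\in C\setminus K'$ can be written $a=qu+r$ with $q\in C$ and $r\in K'$. Here $\deg q<\deg a$, so $C=K'[u]$ by induction on the degree.
\end{proof}

Both theorems will be deduced from the next statement. For a subring $S$ of a domain $B$, we let $\widehat S$ denote the algebraic closure of $\Frac S$ in $\Frac B$.

\begin{proposition}\label{step}
Let $B$ be a domain of characteristic zero and let $R\subset A$ be elements of $\Ascr(B)$ with $\trdeg(A:R)=1$. Let $C$ be the integral closure of $A_R$ in $\Frac B$. Then $C=\widehat R^{\,[1]}$ and $\widehat A=\widehat R^{\,(1)}$.
\end{proposition}

\begin{proof}
Put $K=\Frac R$ and $L=\Frac B$. Since $R$ is an intersection of kernels and does not contain $A$,
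\begin{equation}\label{choice}
\text{some $D\in\lnd(B)$ vanishes on $R$ but not on $A$.}
\end{equation}
By \ref{basic}(i), $e^{tD}$ extends to a $K$-embedding of fields $\varphi:L\to L(t)$, with $\varphi(A_R)\subseteq L[t]$ and $\varphi(A)\nsubseteq L$. As $L[t]$ is normal, we have $\varphi(C)\subseteq L[t]$. The ring $\varphi(C)\cong C$ is normal and has transcendence degree one over $K$, so Lemma \ref{key} applies to it. Thus $C={K'}^{[1]}$ for a subfield $K'$ of $C$ that is an algebraic extension of $K$. Now $K'\subseteq\widehat R\subseteq C$ and $K'$ is algebraically closed in $C$, so $K'=\widehat R$. Finally $\Frac C=\widehat A$, because each element of $\widehat A$ becomes integral over $A$ after multiplication by a suitable nonzero element of $A$.
\end{proof}

\section{Applications}\label{applications}

\subsection*{Chains in $\Ascr(B)$}
For normal $B$, Prop.\ \ref{step} describes the rings of a chain themselves.

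\begin{theorem}\label{chain}
Let $B$ be a normal domain of characteristic zero, and let $A_0\subset\cdots\subset A_n$ be a chain in $\Ascr(B)$ such that $\trdeg(A_i:A_{i-1})=1$ for $1\le i\le n$.
\begin{enumerate}
\item[(a)] $A_{i-1}\in\Ascr_1^*(A_i)$ for $1\le i\le n$. Consequently $\Frac A_n=(\Frac A_0)^{(n)}$.
\item[(b)] If $\Frac A_j\in\Kscr(B)$ for some $j$, then $\Frac A_i\in\Kscr(B)$ for all $i\le j$.
\end{enumerate}
\end{theorem}

\begin{proof}
It suffices to treat a single step $R\subset A$ of the chain. Put $K=\Frac R$ and $L=\Frac B$.

(a) By \ref{basic}(iii), $R$ is algebraically closed in $A$. Every ring $A_\Delta=B\cap K_\Delta$ is integrally closed in $L$, since $B$ and $K_\Delta$ are. So the localizations $A_R$ and $R_R=K$ are integrally closed in $L$. In Prop.\ \ref{step} we therefore have $C=A_R$ and $\widehat R=K$, whence $A_R=K[u]=K^{[1]}$ for some $u$.

(b) Suppose that $\Frac A=K(u)$ is equal to $K_\Delta$. Take $D$ as in \eqref{choice}, so that $Du\neq0$. For $g\in K(t)$ we have $D(g(u))=g'(u)Du$, which vanishes only if $g\in K$. By \ref{basic}(ii), $K=K_{\Delta\cup\{D\}}\in\Kscr(B)$.
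\end{proof}

\begin{bigremark}
One recovers \cite[Thm 4.8]{Dai18a} by assuming in addition that $B$ is affine over a field and that $\Frac A_n$ or $\Frac A_{n-1}$ belongs to $\Kscr(B)$. The last assumption is not automatic. Indeed, \cite[Ex.\ 3.9]{Dai18a} provides a normal affine $\Comp$-domain $B_0$ that is not unirational and has $\ML(B_0)=\Comp$. Let $B=B_0[z]$ be a polynomial ring over it. The elements of $\lnd(B_0)$, acting on coefficients, together with $\partial/\partial z$, show that $\Comp\subset\Comp[z]$ is a chain in $\Ascr(B)$. Since $B$ is not unirational, the result of \cite{AFK} and \cite{Pop14} quoted in the Introduction gives $\Comp\notin\Kscr(B)$. Then $\Comp(z)\notin\Kscr(B)$ by Thm \ref{chain}(b). This remark is not used below.
\end{bigremark}

\subsection*{Chains of maximal length}
We come to the rationality criterion \cite[Thm 4.11]{Dai18a}, in which $B$ need not be normal. Parts (a) and (b) are formal, and the substance is in (c).

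\begin{theorem}\label{height}
Let $B$ be an affine domain of dimension $n$ over a field $\bk$ of characteristic zero. The algebraic closure $\bk'$ of $\bk$ in $\Frac B$ is finite over $\bk$, and:
\begin{enumerate}
\item[(a)] $\haut\Ascr(B)\le\haut\Kscr(B)\le n$;
\item[(b)] $\haut\Kscr(B)=n$ implies $\FML(B)=\bk'$;
\item[(c)] $\haut\Ascr(B)=n$ implies that $\FML(B)=\bk'$, that $\Frac B={\bk'}^{(n)}$, and that $B$ embeds in ${\bk'}^{[n]}$. More precisely, the subring $\bk'[B]$ of $\Frac B$ embeds in ${\bk'}^{[n]}$ as a $\bk'$-algebra.
\end{enumerate}
\end{theorem}

\begin{proof}
The field $L=\Frac B$ is finitely generated of transcendence degree $n$ over $\bk$. In particular $\bk'/\bk$ is finite. By \ref{basic}, the members of $\Ascr(B)$ contain $\bk$, those of $\Kscr(B)$ contain $\bk'$, and transcendence degree over $\bk$ increases strictly along any chain in either poset.

It follows that $\haut\Kscr(B)\le n$ and that a chain of length $n$ in $\Kscr(B)$ must begin with $\bk'$. This proves (b). For $A\in\Ascr(B)$, let $\Delta(A)$ be the set of $D\in\lnd(B)$ vanishing on $A$. The map $A\mapsto K_{\Delta(A)}$ preserves inclusions, and it is injective because $B\cap K_{\Delta(A)}=A_{\Delta(A)}=A$. This proves (a).

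Now let $A_0\subset\cdots\subset A_n$ be a chain in $\Ascr(B)$. Then $\FML(B)=\bk'$ by (a) and (b). Moreover $\trdeg(A_i:\bk)=i$ for all $i$, so $\widehat{A_0}=\bk'$ and $\widehat{A_n}=L$. Applying Prop.\ \ref{step} to each step of the chain, we obtain
$$
L=\bk'(u_1,\dots,u_n)={\bk'}^{(n)} .
$$

It remains to embed $B'=\bk'[B]$. For $1\le i\le n$, use \eqref{choice} to choose $D_i\in\lnd(B)$ and $x_i\in A_i$ with $D_i(A_{i-1})=0$ and $D_ix_i\ne0$. Each $D_i$ vanishes on $\bk'$, so it is a locally nilpotent $\bk'$-derivation of $B'$. Since $D_ix_j=0$ for $j<i$,
$$
h=\det(D_ix_j)=\prod_{i=1}^n D_ix_i\ne0 .
$$
The $\bk'$-algebra $B'[1/h]$ is generated by finitely many rational functions of $u_1,\dots,u_n$. Evaluation at a point of $\Rat^n$ where their denominators do not vanish gives a $\bk'$-homomorphism $\varepsilon:B'\to\bk'$ with $\varepsilon(h)\neq0$. Let $\varepsilon$ and the $D_i$ act on $B'[t_1,\dots,t_n]$ coefficientwise, and define
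$$
\Phi:B'\to\bk'[t_1,\dots,t_n],\qquad
\Phi(b)=\varepsilon\big(e^{t_1D_1}\cdots e^{t_nD_n}(b)\big).
$$
This is a composite of $\bk'$-algebra homomorphisms, and
$$
\Phi(b)\equiv\varepsilon(b)+\sum_{i=1}^n\varepsilon(D_ib)\,t_i \pmod{(t_1,\dots,t_n)^2}.
$$
So the Jacobian determinant of $\Phi(x_1),\dots,\Phi(x_n)$ takes the value $\varepsilon(h)\ne0$ at the origin, and these $n$ polynomials are algebraically independent over $\bk'$. Thus the affine domain $B'/\ker\Phi$ has dimension $n$. Since $B'$ is itself a domain of dimension $n$, we conclude that $\ker\Phi=0$.
\end{proof}

\end{document}
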